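# Wormhole Time Machines, Matter-Independent Paradoxes, and the First History

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shoshany and Wogan argued that a cooling body sent through a wormhole time machine creates a paradox which multiple histories can resolve but Novikov's self-consistency conjecture cannot. Their argument restricts the motion and the temperature of whatever leaves the machine. We construct two smooth, asymptotically flat wormhole spacetimes in 3+1 dimensions whose paradoxes need no such restrictions and no choice of interactions. In the first, matter placed in a certain region has no evolution obeying the second law of thermodynamics, and this remains true under perturbations of the metric. In the second, generic electromagnetic initial data have no extension satisfying $dF=0$, even as a distribution, whatever the electrically charged matter and whatever the metric on the manifold. No finite cycle of histories resolves either paradox, and the second admits no Deutsch fixed point. Both are resolved by explicit, globally hyperbolic spacetimes with multiple histories. The first paradox also fixes the arrangement of the histories: they must form an infinite chain with a first member.

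## 1 Introduction

### 1.1 Time travel and self-consistency

A traversable wormhole [1] can be turned into a time machine, that is, a spacetime with **closed timelike curves (CTCs)** [2]. The **Novikov self-consistency conjecture** [3] admits only those local solutions of the laws of physics which extend to global ones. This resolves time travel paradoxes if everything that can be set up before the CTCs appear has at least one such extension.

Following Krasnikov [4], we therefore define a **consistency paradox** as initial data, given before any CTCs exist, which have no evolution under local laws. We specify initial data as a solution in a neighborhood of the initial surface. To make sure that time travel is to blame, we will check that the same data do evolve once the CTCs are opened into multiple histories.

True paradoxes are hard to prove, because objects which were absent from the initial data can circulate on the CTCs and interfere with the experiment. These objects are called **jinn** [5] or **lions** [4]. A proof must exclude all of them.

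### 1.2 Three kinds of multiple histories

In a **multiple-history** model [6], the entrance of the time machine in each history leads to the exit in a successor history. No exit is used twice, and all histories share the same past. The successor map is thus injective, and a connected set of histories has one of three forms:

- a **cycle** $\mathbb Z_H$ of $H$ histories, where $H=1$ is Novikov's case;
- a **beginningless chain** $\mathbb Z$;
- a **branching chain** $\mathbb N=\{0,1,2,\dots\}$, whose first history has no predecessor.

Hauser and Shoshany [6] showed that all three forms can resolve the paradoxes of their toy model, which therefore does not decide between them.

### 1.3 Earlier paradoxes and the new results

Much of the earlier evidence favors Novikov's conjecture. Echeverria, Klinkhammer, and Thorne [7] found no billiard-ball trajectory without a consistent continuation. Friedman and Morris [8] proved existence for massless fields on a class of static wormhole time machines. Fields can diverge at a chronology horizon, as in Misner space [4, 9], but that is a loss of regularity for particular field equations.

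Krasnikov [4] proved a true paradox, also in four dimensions, using a spacetime with points removed and interactions designed for the purpose. He noted that the richer laws of the real world might still be free of paradoxes. Shoshany and Wogan [10] addressed this with a wormhole and a radiating body, a model we examine in section 2.1. The later paradox of Shoshany and Stober [11] is specified by logical rules, which are not derived from local field equations.

We obtain the following results.

1. **The entropy paradox** (section 4.1) holds for all matter with a causal entropy current obeying the second law.
2. **The flux paradox** (section 4.2) holds for every theory containing the equation $dF=0$. It can be built around any accessible CTC (section 5.4).
3. A branching chain resolves both paradoxes (section 4.3). Cycles resolve neither, and a beginningless chain does not resolve the first (sections 5.1 and 5.2).

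To our knowledge, these are the first consistency paradoxes in smooth wormhole spacetimes which allow arbitrary lions and do not depend on the interactions.

Several ingredients are old. Flux trapped in a wormhole goes back to Misner and Wheeler [12], and topological obstructions to fields are known from the study of topology change [13]. The trap in section 4.1 is modeled on the time reverse of a Lorentzian $S^1\times B^3$ described by Gibbons [14]. The tension between irreversibility and CTCs is discussed in [5, 15, 16]. Our contribution is the construction of time machines which force these obstructions on the initial data, and the determination of which multiple-history models remove them.

## 2 Comparison of the earlier and new models

### 2.1 The temperature model

In [10], an object with initial temperature $T_0$ approaches a wormhole radially and meets an object coming out of it. The two either bounce or pass through each other. Since objects cool by radiation, it is argued that the temperature entering the machine cannot equal the temperature which left it.

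However, the temperature $x$ of the emerging object is not part of the initial data, so we must try every value. Let $T_a<T_0$ be the ambient temperature. The cooling law

$$\dot T=-k\,(T^4-T_a^4),\qquad k>0,$$

maps $[T_a,T_0]$ continuously into itself. Suppose that any heat exchange leaves each object at a temperature which lies between the two incoming temperatures and depends continuously on them. Then the temperature entering the machine is a continuous function

$$G:[T_a,T_0]\to[T_a,T_0]$$

of $x$. Since $G(T_a)\ge T_a$ and $G(T_0)\le T_0$, there is a solution of $G(x)=x$.

Thus **both versions of the model have a self-consistent evolution** once all lions are admitted. For a bounce without heat exchange, the solution is a lion at the ambient temperature, which [10] excludes by assuming that the objects are hot. This is an instance of the continuity argument of Wheeler and Feynman [17].

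### 2.2 The new models

**Temperature vs. entropy and flux.** A temperature can settle at a fixed point. We use quantities which are displaced by a definite amount on every lap and cannot be passed to the environment. Entropy will be confined by the light cones, and magnetic flux by topology.

**Radial vs. arbitrary motion.** Glancing collisions are what restore consistency in [7]. We therefore assume nothing about the motion, number, or symmetry of the objects.

**Eternal vs. temporary time machine.** Our machines are switched on after the initial surface, which lies in a region with ordinary causality. Some change of geometry is unavoidable: in a static wormhole, matter at rest gives a conserved current, so the second law alone cannot forbid the presence of matter.

## 3 The wormhole time machine

### 3.1 The metric

Remove two balls from Euclidean space and join their boundaries by a throat with metric $dl^2+r(l)^2d\Omega^2$. Here $r$ is smooth and positive, equals $|l|$ near both ends, and has the Morris-Thorne form $\sqrt{b^2+l^2}$ near the central sphere $Z=\{l=0\}$. We choose the gluing so that the resulting complete Riemannian manifold $(\Sigma,q)$ is orientable.

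Choose a solid torus $N$ passing once through the throat. Give it coordinates $s\in\mathbb R/\mathbb Z$ and $y\in\mathbb R^2$, with $\rho\equiv|y|<4$, such that it meets $Z$ exactly at $s=0$.

We need a map $\sigma:\Sigma\to\mathbb R/\mathbb Z$ which equals $s$ on $N$ and is constant outside a compact set. To obtain it, let $\chi(l)$ rise from 0 to 1 across the throat in the direction of increasing $s$. On a slightly larger torus, $d\chi-ds=du$ for some function $u$. If $\zeta$ is a cutoff supported there and equal to 1 on $N$, then $\sigma=\chi-\zeta u$ has the required properties, up to a constant. We call the exterior of a large ball, where $q$ is flat and $\sigma$ is constant, the **far region**.

On $M=\mathbb R_t\times\Sigma$, define

$$\tau\equiv t+\Delta\,\sigma\pmod\Delta,$$

where the time shift $\Delta>0$ is small enough that

$$\Delta\,|d\sigma|_q\le\tfrac12. \tag{1}$$

The metric is

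$$g=-d\tau^2+q_{ij}\,(dx^i-V^i d\tau)(dx^j-V^j d\tau), \tag{2}$$

with a shift vector like that of a warp drive [18]:

$$V=\eta(\rho)\,\big[a(t)\,\partial_s-w\,c(t)\,\rho\,\partial_\rho\big]. \tag{3}$$

Here $w\ge0$ is a constant, and $\eta,a,c$ are smooth non-negative functions such that:

- $\eta=1$ for $\rho\le2$, and $\eta=0$ for $\rho\ge3$;
- $a$ is supported in $(0,4)$, with $a<1/\Delta$ for $t<1$, $a(1)=1/\Delta$, and $a=2/\Delta$ on $[2,3]$;
- $c$ has compact support and equals 1 on $[-2,3]$.

Since $(d\tau,dx^i)$ is a coframe, $g$ is smooth and Lorentzian everywhere. The form $d\tau$ is timelike and defines the future direction. Outside the compact support of $V$, this is a static traversable wormhole with time shift $\Delta$. The first term of (3) carries objects around the loop, and the second draws them toward its axis.

### 3.2 The causal curves

Let $X$ be a future-directed causal vector, normalized by $d\tau(X)=1$. By (2), its spatial part is

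$$dx(X)=V+n,\qquad |n|_q\le1, \tag{4}$$

and $X$ is timelike when $|n|_q<1$. Using $dt=d\tau-\Delta\,d\sigma$ and (1), we find

$$dt(X)=1-\Delta\,\eta\,a-\Delta\,d\sigma(n),\qquad |\Delta\,d\sigma(n)|\le\tfrac12. \tag{5}$$

In particular,

$$dt(X)\ge\tfrac12\qquad\text{for }t\le0. \tag{6}$$

Hence no causal curve can re-enter the region $t<0$, and no closed causal curve meets it. This region is globally hyperbolic, since $q$ is complete and $|dx/dt|_q$ is bounded there. Its slices of constant $t$ are therefore legitimate initial surfaces.

The circle $\{t=1,\ y=0\}$ has tangent $\partial_s/\Delta$, which satisfies (4) with $n=0$, so it is a CTC. If $w=0$, the same is true of every circle $\{t=1,\ y=\text{const}\}$ with $\rho\le2$.

### 3.3 Converting the time machine to multiple histories

Cut $\Sigma$ along $Z$ and glue copies of it in sequence, with history $h$ containing the part $h\le s<h+1$ of the unrolled torus. This gives the covering spacetimes $M_H$ and $M_{\mathbb Z}$. On $M_{\mathbb Z}$, the functions $\sigma$ and $\tau$ are real-valued.

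For the branching chain $M_{\mathbb N}$, keep only the copies $h\ge0$, and close the unused exit of history 0 with a 3-ball. Extend $q$ and $\sigma$ smoothly over this ball, and take $\Delta$ small enough from the outset that (1) holds there too. Finally, multiply $V$ by a smooth function of $s$ which rises from 0 for $s\le1/3$ to 1 for $s\ge2/3$.

Every history $h\ge1$ is then an exact copy of the original, and (6) still holds. The important difference from $M_{\mathbb Z}$ is that **$\sigma$ is now bounded below**.

### 3.4 Inserting thin wormholes

The flux paradox uses additional wormholes with prescribed mouth worldlines. Let $\gamma$ be a properly embedded timelike curve. Exponentiating within the level surfaces of $\tau$ gives coordinates $(\tau,\xi)$ near $\gamma=\{\xi=0\}$, with $\xi\in\mathbb R^3$. For small $|\xi|$,

$$\text{the metric is negative on }\partial_\tau\text{ and positive definite on }\ker d\tau. \tag{7}$$

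Property (7) implies that the metric is Lorentzian and that $d\tau$ is timelike. It is preserved by convex combinations, and it also holds for the Morris-Thorne metric

$$-d\tau^2+dl^2+(\epsilon^2+l^2)\,d\Omega^2. \tag{8}$$

Remove the tube $|\xi|<\epsilon$. On the collar $\epsilon\le|\xi|\le2\epsilon$, set $l=|\xi|$ and interpolate between $g$ and (8) with a weight depending only on $l$. We can then complete the spacetime in either of two ways:

- **One mouth:** attach the whole region $l<\epsilon$ of (8), which is a new asymptotically flat end.
- **Two mouths:** treat a second curve with the same range of $\tau$ in the same way, using $l=-|\xi|$. Join the two collars by the throat $|l|<\epsilon$, matching $\tau$ and preserving orientability.

In both cases the result is smooth, and $d\tau$ remains timelike. Wherever the mouths are at rest in the far region, we use Cartesian $\xi$, so that the new metric is static.

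## 4 Creating time travel paradoxes

### 4.1 The entropy paradox

The second law of relativistic thermodynamics states that the total entropy current $J$, including that of any emitted radiation, satisfies $\nabla_\mu J^\mu\ge0$. To allow for point particles, collisions, and shocks, we use its weak form.

An **admissible current** is a vector-valued measure $J=X\mu$. Here $\mu$ is a positive measure, finite on compact sets, and $X$ is a measurable future-directed causal vector field, of unit length in some auxiliary Riemannian metric. We require

$$\int X(f)\,d\mu\le0\qquad\text{for all smooth, compactly supported }f\ge0. \tag{9}$$

Conserved causal currents satisfy (9) with equality. Examples are the number current of stable bodies with arbitrary collisions, and the current of a classical Dirac field in any gauge field.

Now choose

$$w>\max_{1\le\rho\le2}|d\rho|_q,$$

and let $U=\{-2<t<0,\ \rho<2\}$. This set lies entirely in the region preceding the CTCs.

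**Result 1.** *Every admissible current on $M$ vanishes on $U$. Hence initial data at $t=-1$ with any entropy in the region $\rho<2$ have no evolution obeying the second law.*

*Proof.* For future-directed causal $X$ with $d\tau(X)=1$, equations (3)–(6) give

$$
\begin{aligned}
dt(X)&\ge\tfrac12 &&\text{on }\{-2\le t\le0,\ \rho\le2\},\\
dt(X)&\le-\tfrac12 &&\text{on }\{2\le t\le3,\ \rho\le2\},\\
d\rho(X)&\le-w+|d\rho|_q<0 &&\text{on }\{-2\le t\le3,\ 1\le\rho\le2\}.
\end{aligned}\tag{10}
$$

These three sets are the walls of a trap. Choose a smooth $f_1(t)\ge0$ which vanishes outside $(-2,3)$, has $f_1'>0$ on $(-2,0)$, equals 1 on $[0,2]$, and is non-increasing on $[2,3]$. Choose a smooth non-increasing $f_2(\rho)$ which equals 1 on $[0,1]$, is positive on $[0,2)$, and vanishes for $\rho\ge2$.

The function $f=f_1f_2$ has compact support, **because $s$ is periodic**. By (10), both terms of

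$$X(f)=f_1'f_2\,dt(X)+f_1f_2'\,d\rho(X) \tag{11}$$

are non-negative everywhere, and the first is positive on $U$. These signs do not depend on the normalization of $X$. Comparing with (9), we get $\mu(U)=0$. ∎

Physically, whatever enters the trap adds to the entropy circulating around the loop, and nothing can carry that entropy out. Lions are already included in $J$, so they cannot help.

The proof uses the metric only through the signs in (10), which are strict inequalities on compact sets. Therefore, **Result 1 survives every sufficiently small $C^0$ perturbation of the metric on the three walls, combined with any change of the metric elsewhere** that preserves time-orientability. No fine-tuning is involved in either the geometry or the data.

### 4.2 The flux paradox

One could object that the second law is only statistical, or that the accumulating matter would deform the walls. Our second paradox is immune to both objections. Set $w=0$, so that there is no trap, and add two wormholes.

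**The looped wormhole.** Take the two CTCs

$$\gamma_\pm=\{t=1,\ y=(\pm1,0)\},$$

with tube coordinates $\xi=(t-1,\ y^1\mp1,\ y^2)$, and join them by a two-mouth wormhole of small radius $\epsilon$. The history of its central sphere is a **closed** 3-manifold,

$$Y=(\mathbb R/\Delta\mathbb Z)\times S^2.$$

**The charged wormhole.** Next, construct a timelike line $\lambda$ in four stages.

1. It begins at rest at a point $x_0$ of the far region. Setting out early enough, it travels during the static era $t<0$, without crossing $Z$, to the point $s=5/6$, $y=(-1,0)$.
2. It follows (4) with $n=0$. Then $y$ is constant and $dt/d\tau=1-\Delta a(t)$, so $t$ approaches 1 asymptotically. The curve thus reaches the collar of $\gamma_-$ at a finite value of $\tau$.
3. It crosses the looped wormhole with $l$ strictly decreasing, and leaves the other collar at $t=1$, $y=(1+2\epsilon,0)$. By (7), this motion is timelike if it is slow enough.
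4. It follows (4) with $n$ a small positive multiple of $\partial/\partial y^1$ until $\rho>3$. It then travels, avoiding $Z$ and the region $\rho\le3$, to another point of the far region, where it remains.

Round the corners, and perturb the curve to remove any self-intersections, which is always possible in four dimensions. The resulting line **crosses $Y$ exactly once, transversally**.

Insert a one-mouth wormhole of radius $\epsilon'\ll\epsilon$ along $\lambda$, and call the resulting spacetime $M'$. On the early part of the new end, define $t$ by extending $\sigma$ as a constant. For large $T$, the spacetime is static up to and somewhat beyond the slice $S=\{t=-T\}$, and (6) holds there. We take $S$ as the initial surface.

Let $Q\subset S$ be the throat sphere of the charged wormhole. The magnetic flux through it is

$$\Phi=\int_QF.$$

Every value of $\Phi$ occurs in smooth, source-free initial data of finite energy. To see this, take a 2-form on the sphere of directions around $x_0$, with integral $\Phi$, supported in a small cap facing away from the machine. Pull it back along the radial lines running through the throat, use it as the magnetic 2-form, and set the electric field to zero. The magnetic form is closed, so Maxwell's constraints hold, and it decays as the inverse square of the distance in both ends.

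**Result 2.** *Let $F$ be a distributional 2-form on $M'$ which is smooth near $S$ and satisfies $dF=0$. Then $\Phi=0$. Hence no initial data outside the hyperplane $\Phi=0$ have a self-consistent evolution.*

*Proof.* Since $Y$ is compact and meets $\lambda$ once and transversally, a thin enough tube around $\lambda$ meets $Y$ in a single 3-ball. In the coordinates of this tube, the ball is a graph $\tau=\varphi(\xi)$ over $|\xi|\le\epsilon'$.

Let $W$ be $Y$ with the interior of this ball removed. It is a compact oriented 3-manifold in $M'$, and its boundary is a single sphere. This sphere is a graph over the $S^2$ factor of the attached region (8), so it is homotopic to $Q$ within that region. For smooth $F$, Stokes' theorem gives

$$\Phi=\pm\int_{\partial W}F=\pm\int_WdF=0. \tag{12}$$

For distributional $F$, we use de Rham's theorem that smooth forms and distributional forms have the same cohomology [19]. It gives $F=F_1+dA$, with $F_1$ smooth and closed and $A$ a distribution. Near $S$, the smooth form $F-F_1$ is exact as a distribution, and hence, by the same theorem, exact as a smooth form. Thus $F$ and $F_1$ have the same flux through $Q$, which vanishes by (12). ∎

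Physically, the small mouth behaves as a magnetic pole. When it passes through the looped wormhole, the flux $\Psi$ through that wormhole changes by $\Phi$. But the looped wormhole must return to its own past, so consistency requires

$$\Psi=\Psi+\Phi. \tag{13}$$

The proof uses neither the electric current nor the metric, which has three consequences:

- No electrically charged matter can resolve the paradox. Taking $F$ to be the hypercharge field strength, the result applies to the full classical Standard Model.
- No gravitational back-reaction on the manifold $M'$ can resolve it.
- It applies to $\langle F\rangle$ in any quantum field theory on $M'$ in which $dF=0$ is an operator identity.

### 4.3 Resolving the paradoxes with a first history

For the entropy paradox, the branching spacetime is $M_{\mathbb N}$. For the flux paradox, we set $w=0$ in $M_{\mathbb N}$ and insert the thin wormholes as follows.

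Let two timelike lines $\gamma^+_\pm$ start at rest in the far region of history 0, away from $x_0$ and from the support of the magnetic data above. They follow stages 1 and 2 of section 4.2, with $y=(\pm1,0)$. Once $t$ is close to 1, a small velocity $n$ along $-\partial_s$ brings it to exactly 1 in finite time, by (5). From some time $\tau_1$ onward, the lines coincide with the lifts of $\gamma_\pm$. Join them by a two-mouth wormhole, using the lifted tube coordinates for $\tau\ge\tau_1+1$.

Next, insert a charged wormhole along each lift $\lambda_h$ of $\lambda$ which starts in a history $h\ge0$. We must check that these lifts are undisturbed. Stages 1 and 2 do not depend on $\epsilon$, except for their stopping point, and a small perturbation of the early parts of $\gamma^+_\pm$ avoids all their lifts. The time at which stage 2 ends tends to infinity as $\epsilon\to0$. For small $\epsilon$, each $\lambda_h$ therefore meets the two-mouth wormhole only after $\tau_1+1$, and stays where the geometry agrees with that of the covering space.

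For small $\epsilon'$, we obtain a smooth spacetime $M'_{\mathbb N}$ in which every history performs the same experiment. We take $T$ large enough that all mouths are at rest until after $t=-T$.

**Result 3.** *The spacetimes $M_{\mathbb N}$ and $M'_{\mathbb N}$ are globally hyperbolic. In each, the initial surfaces of all the histories together form a Cauchy surface.*

*Proof.* The function $\tau$ is now real-valued and has a timelike gradient. Consider a slab in which $\tau$ lies in a closed bounded interval.

The support of $V$ meets the slab in a compact set, because bounds on $t$ and $\tau$ give a bound on $s$. Moreover, the moving part of $\lambda_h$ occupies a bounded interval of $\tau$, shifted by $h\Delta$, so only finitely many mouths move within the slab. Outside a compact set, the slab thus has metric $-d\tau^2+q'$, with $q'$ independent of $\tau$ and with infinity at infinite $q'$-distance.

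A causal curve has speed at most 1 there, so it cannot reach infinity in finite $\tau$. If $\tau$ has a finite limit along the curve, the curve therefore stays in a compact set. Its velocity with respect to $\tau$ is bounded on that set, so it has an endpoint. It follows that $\tau$ takes all real values on every inextendible causal curve.

Let $P$ be the region before the initial surface. Since $\sigma$ is bounded below, $\tau$ is bounded below outside $P$. Every inextendible causal curve thus lies in $P$ for sufficiently negative $\tau$. By (6), it reaches the initial surface at finite $\tau$, and can never return to $P$. It therefore crosses that surface exactly once. ∎

On a globally hyperbolic spacetime, linear symmetric hyperbolic systems have unique global smooth solutions for all smooth Cauchy data [20]. This covers the Dirac equation and, for data satisfying the constraints, Maxwell's equations.

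In particular, we may place the same nonzero Dirac wave packet in the trap of every history of $M_{\mathbb N}$, or the same magnetic data with $\Phi\ne0$ in every history of $M'_{\mathbb N}$. **Data with no evolution in one history have exactly one evolution in the branching chain.** The same holds for a freely falling massive particle in each trap. Only finitely many copies reach any compact set, because the causal past of that set meets the Cauchy surface in a compact set.

Bootstrap paradoxes disappear as well, since every worldline can be traced to the initial surface. Even the looped wormhole now has an origin: it is an ordinary wormhole from history 0.

## 5 Additional arguments against the alternatives

### 5.1 Cyclic histories

**Result 4.** *No finite cycle of histories resolves either paradox.*

*Proof.* Given an admissible current on $M_H$, add its values on the $H$ sheets over each point. The sum is an admissible current on $M$, so it vanishes on $U$. Future-directed causal vectors cannot cancel, so the original current vanishes on every copy of $U$.

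Similarly, summing a closed 2-form over the sheets of an $H$-fold cover of $M'$ gives a closed 2-form on $M'$. If each history has flux $\Phi$, then Result 2 gives $H\Phi=0$. ∎

By contrast, the toy model of [6] with $C$ colors is resolved whenever $C$ divides $H$.

### 5.2 Histories without a beginning

The chain $M_{\mathbb Z}$ has no closed causal curves, since $\tau$ increases along every causal curve. Nevertheless, it does not resolve the entropy paradox.

**Result 5.** *No admissible current on $M_{\mathbb Z}$ has the same initial data in every history, if those data are nonzero in $U$.*

*Proof.* Let $U_h$ be the copy of $U$ in history $h$. Lift the function $f$ of section 4.1, and define

$$e_h=\int_{U_h}X(f)\,d\mu.$$

Identical nonzero data imply $e_h\ge e$ for all $h$, for some constant $e>0$.

For $R>0$, choose a smooth $\phi_R(\tau)\ge0$ which vanishes for $\tau\le-R-1$, rises monotonically to 1 at $\tau=-R$, and equals 1 on $[-R,\Delta]$. For $\tau\ge\Delta$, let it equal a fixed function $\phi$ which vanishes for $\tau\ge2\Delta$. Then $f\phi_R$ has compact support. Since $d\tau(X)>0$, inequality (9) gives

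$$\int\phi_R\,X(f)\,d\mu\le-\int f\,\phi_R'\,d\tau(X)\,d\mu\le\int_{\Delta\le\tau\le2\Delta}f\,|\phi'|\,d\tau(X)\,d\mu.$$

The right-hand side is finite and independent of $R$. On the left, $X(f)\ge0$ everywhere, and $\tau<\Delta$ on each $U_h$ with $h\le0$. Letting $R\to\infty$, we find $\sum_{h\le0}e_h<\infty$, which contradicts $e_h\ge e$. ∎

Each history would have to inherit the entropy of infinitely many predecessors. Together, Results 3–5 show that **of the three arrangements in section 1.2, only the branching chain resolves the entropy paradox**.

### 5.3 Deutsch's mixed states

Deutsch [21] requires only that the density matrix of the looped system be reproduced after one lap. Such a fixed point always exists in finite dimensions. It need not exist in infinite dimensions [22, 23], the standard example being a counter which increases by one on each lap.

The flux paradox realizes this counter using electromagnetism. Cut $W$ along a sphere of constant $\tau$ which misses the removed ball. Stokes' theorem then gives

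$$\Psi_{\rm out}=\Psi_{\rm in}+\Phi$$

for the fluxes through the two sides of the cut, with suitable orientations. Consider any quantization in which $\Psi$ is an observable of the looped system and this relation holds, and let the incoming wormhole have a definite flux $\Phi\ne0$. A Deutsch fixed point would give $\Psi$ a probability distribution invariant under translation by $\Phi$.

The intervals $[j|\Phi|,(j+1)|\Phi|)$, $j\in\mathbb Z$, would then all have the same probability, and these probabilities could not sum to 1. Therefore, **no density matrix satisfies Deutsch's condition**.

### 5.4 Other time machines

Shoshany and Wogan [10] proposed extending their paradox to other forms of time travel. For the flux paradox, this can be done in general.

**Result 6.** *Consider an orientable, time-oriented 3+1-dimensional spacetime with a spacelike initial surface preceding its CTCs. Suppose that a properly embedded timelike line crosses this surface and later meets a CTC. Then inserting two arbitrarily thin wormholes yields a spacetime for which Result 2 holds.*

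*Proof.* After a small perturbation fixing the meeting point, we may assume that the CTC is smooth and embedded. Its normal exponential map gives a neighborhood $S^1\times B^3$ with coordinates satisfying (7). Choose two circles of constant $\xi$ which miss the line, and join them by a thin two-mouth wormhole. This produces a closed hypersurface $Y$ as before.

By (7), any spatial path in this neighborhood is timelike if traversed slowly enough. Start at the meeting point, pass once through the new wormhole, return to the original $\xi$, and wait for the periodic coordinate $\tau$ to regain its original value. Splice this timelike loop into the line, round the corners, and perturb the result into an embedded line $\lambda$. It crosses $Y$ once, transversally.

Choose tube coordinates along $\lambda$ in which the initial surface is a level set of $\tau$. If there is no uniform tube radius, rescale $\xi$ by a positive function of $\tau$ whose value and derivative are small enough to preserve (7). Insert a one-mouth wormhole along $\lambda$. The proof of Result 2 now applies unchanged. ∎

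## 6 Conclusions and discussion

### 6.1 The main argument

Realistic laws of physics do not guarantee self-consistency. We have exhibited smooth wormhole spacetimes in which the second law alone, or the equation $dF=0$ alone, conflicts with initial data given before any CTC exists. On these spacetimes, Novikov's conjecture can be maintained only by forbidding the data themselves.

If the data are allowed and the paradoxes are resolved by multiple histories of the kind defined in section 1.2, then there must be infinitely many histories, and one of them must be the first. Result 3 shows that this is also sufficient to restore a well-posed initial value problem, on an ordinary Hausdorff manifold.

### 6.2 What has been assumed?

As in [4, 6, 10], the spacetime is prescribed. Our metrics require exotic matter, and we have not derived them from a specific matter Lagrangian. They are smooth and have no conical singularities, but we do not claim that they are geodesically complete.

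The entropy paradox assumes a causal current which is finite on compact sets. It thus rejects an infinite number of copies of an object in a bounded region as a solution. It also does not exclude back-reaction large enough to destroy the walls of the trap.

The flux paradox needs neither assumption, but it does assume that there are no fundamental magnetic monopoles. The flux $\Phi$ is then a conserved property of the initial wormhole, which an experimenter cannot adjust. Nonzero flux is nevertheless natural: the traversable wormholes of Maldacena, Milekhin, and Popov [24] rely on it.

Finally, the passage of the charged mouth through the looped wormhole is part of the manifold $M'$. Nature might select a different manifold, for example by preventing the CTCs from forming [4, 25]. Our results show that these particular time machines cannot operate on these data in a single history. They do not show that every time machine requires multiple histories.

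### 6.3 Future plans

Result 3 describes a spacetime with a first history, but gives no mechanism for producing it. It would be interesting to apply the entangled-timelines model [11] to the flux paradox. Each passage changes $\Psi$ by $\Phi$, so the flux through the looped wormhole would be a measurable count of the preceding histories.

It also remains open whether a paradox exists which survives both magnetic monopoles and arbitrary back-reaction. Each of our two paradoxes survives one of them.

## References

[1] M. S. Morris and K. S. Thorne, Am. J. Phys. 56, 395 (1988).

[2] M. S. Morris, K. S. Thorne, and U. Yurtsever, Phys. Rev. Lett. 61, 1446 (1988).

[3] J. Friedman, M. S. Morris, I. D. Novikov, F. Echeverria, G. Klinkhammer, K. S. Thorne, and U. Yurtsever, Phys. Rev. D 42, 1915 (1990).

[4] S. Krasnikov, "The time travel paradox," Phys. Rev. D 65, 064013 (2002), arXiv:gr-qc/0109029.

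[5] A. Lossev and I. D. Novikov, Class. Quantum Grav. 9, 2309 (1992).

[6] J. Hauser and B. Shoshany, "Time travel paradoxes and multiple histories," Phys. Rev. D 102, 064062 (2020), arXiv:1911.11590.

[7] F. Echeverria, G. Klinkhammer, and K. S. Thorne, Phys. Rev. D 44, 1077 (1991).

[8] J. L. Friedman and M. S. Morris, Commun. Math. Phys. 186, 495 (1997), arXiv:gr-qc/9411033.

[9] J. L. Friedman, "The Cauchy problem on spacetimes that are not globally hyperbolic," arXiv:gr-qc/0401004.

[10] B. Shoshany and J. Wogan, "Wormhole Time Machines and Multiple Histories," arXiv:2110.02448.

[11] B. Shoshany and Z. Stober, "Time Travel Paradoxes and Entangled Timelines," arXiv:2303.07635.

[12] C. W. Misner and J. A. Wheeler, Ann. Phys. 2, 525 (1957).

[13] G. W. Gibbons and S. W. Hawking, "Selection rules for topology change," Commun. Math. Phys. 148, 345 (1992).

[14] G. W. Gibbons, "Topology change in classical and quantum gravity," arXiv:1110.0611.

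[15] C. Rovelli, "Can we travel to the past? Irreversible physics along closed timelike curves," arXiv:1912.04702.

[16] L. Gavassino, "Life on a closed timelike curve," Class. Quantum Grav. 42, 015002 (2025).

[17] J. A. Wheeler and R. P. Feynman, Rev. Mod. Phys. 21, 425 (1949).

[18] J. Natário, Class. Quantum Grav. 19, 1157 (2002).

[19] G. de Rham, *Differentiable Manifolds: Forms, Currents, Harmonic Forms* (Springer, 1984).

[20] C. Bär, "Green-hyperbolic operators on globally hyperbolic spacetimes," Commun. Math. Phys. 333, 1585 (2015).

[21] D. Deutsch, Phys. Rev. D 44, 3197 (1991).

[22] S. Aaronson et al., "Computability Theory of Closed Timelike Curves," arXiv:1609.05507.

[23] R. Tumulka and J. Weixler, "Fixed Points of Completely Positive Trace-Preserving Maps in Infinite Dimension," arXiv:2411.14800.

[24] J. Maldacena, A. Milekhin, and F. Popov, "Traversable wormholes in four dimensions," arXiv:1807.04726.

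[25] S. W. Hawking, Phys. Rev. D 46, 603 (1992).
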